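\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The mean field ANNNI model]{The incomplete devil's staircase\\ of the mean field ANNNI model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimizers of the mean field free energy of the axial next-nearest-neighbor Ising (ANNNI) model just below the critical temperature, for any ratio of the couplings beyond the Lifshitz point. We prove that all minimizers have the same wave number, that it is continuous in the parameters, and that it locks at every commensurate value it crosses. For a set of parameters of nearly full measure it is incommensurate, and the minimizers are quasi-periodic with an analytic hull function. This is the incomplete devil's staircase predicted in the early 1980s. The results also hold for the frustrated $\phi^4$ chain.

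The interactions compete, so there is no maximum principle. We show that the minimizers nevertheless lie on a cylinder on which the equilibrium equation is a twist map. The incommensurate phases come from a KAM theorem that is uniform up to the critical temperature. The locking comes from Ax's theorem on exponentials.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to determine which solutions of the difference equation
\begin{equation}\label{eq:mf}
T\artanh m_n=2(d-1)J_0m_n+J_1(m_{n+1}+m_{n-1})-J_2(m_{n+2}+m_{n-2})
\end{equation}
minimize the free energy. Here $J_0,J_1,J_2,T>0$ and the integer $d\ge2$ are given, and the unknown is a sequence $m_n\in(-1,1)$, $n\in\Z$.

Equation \eqref{eq:mf} is the mean field equation for the layer magnetizations of the ANNNI model, introduced in \cite{El} to describe modulated magnetic order. Along one axis of $\Z^d$, a ferromagnetic coupling between first neighbors competes with an antiferromagnetic coupling between second neighbors. The free energy is the formal sum
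\begin{equation}\label{eq:free}
\sum_{i\in\Z^d}\Big[T\,\Sigma(m_i)-J_1m_im_{i+\mathbf u_1}+J_2m_im_{i+2\mathbf u_1}-J_0\sum_{l=2}^dm_im_{i+\mathbf u_l}\Big],
\end{equation}
where $\Sigma(m)=\int_0^m\artanh t\,dt$ and the $\mathbf u_l$ are the unit vectors. When $\kappa=J_2/J_1>1/4$, the state $m=0$ becomes unstable at the temperature $T_c$ to a wave $\cos kn$, with
\begin{equation}\label{eq:Tc}
\cos k=\frac1{4\kappa},\qquad T_c=2(d-1)J_0+2J_2+\frac{J_1^2}{4J_2}.
\end{equation}

Numerical computations and formal expansions \cite{BvB,AB,JB,SD} led to the following picture for $T$ slightly below $T_c$. The minimizers have a wave number that varies continuously with the parameters. It sticks at every rational multiple of $2\pi$. These commensurate phases leave out a set of positive measure, on which the minimizers are smooth incommensurate waves that slide at no cost. This is called an \emph{incomplete devil's staircase}; see the reviews \cite{Bak,Se}. The same picture is expected for the discrete frustrated $\phi^4$ model of incommensurate crystals \cite{JT,RBJ}. To our knowledge it had not been proved for either model. We prove it for both in Theorems~\ref{thm:main} and~\ref{thm:annni}.

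The main difficulty is to identify the \emph{global} minimizers. Equation \eqref{eq:mf} has a great many solutions, and the competing signs exclude the comparison arguments of Aubry--Mather theory.

\subsection{The chain and its ground states}\label{sec:chain}
We work with the energy
\begin{equation}\label{eq:chain}
\sum_{n\in\Z}\Big[\frac12(Lm)_n^2-\frac\mu2m_n^2+b\,W(m_n)\Big],\qquad (Lm)_n=m_{n+1}-2\cos k\;m_n+m_{n-1},
\end{equation}
for $m\in[-1,1]^\Z$. A \emph{minimizing measure} is a translation invariant probability measure that minimizes the mean value of the summand. A \emph{ground state} is a configuration in the support of a minimizing measure. They exist by compactness. We use the same words for \eqref{eq:free}, where $T$ is just a parameter.

The problem \eqref{eq:free} reduces to \eqref{eq:chain} with $k$ as in \eqref{eq:Tc} and
\begin{equation}\label{eq:dict}
\mu=\frac{T_c-T}{J_2},\qquad b=\frac{T}{3J_2},\qquad W(m)=3\Big(\Sigma(m)-\frac{m^2}2\Big).
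\end{equation}
Indeed, for an invariant measure on $[-1,1]^{\Z^d}$, the mean of \eqref{eq:free} is $J_2$ times the mean of \eqref{eq:chain} along the first axis, plus the mean of $\frac{J_0}2\sum_{l\ge2}(m_0-m_{\mathbf u_l})^2$. So the ground states of \eqref{eq:free} are those of \eqref{eq:chain}, extended as constants on the layers. The frustrated $\phi^4$ chain is the case $W(m)=m^4/4$, $b=1$.

\subsection{Comparison with earlier work}
For Frenkel--Kontorova chains the ground states were classified in \cite{ALD}; see also \cite{Ban,MF}, and \cite{SX} for recent work on the completeness of their staircase. Extensions to longer range, such as \cite{KLR}, assume ferromagnetic interactions. For a class of mean field functionals on the line with competing interactions, reflection positivity gives periodic minimizers \cite{GLL}. For the ANNNI spin system itself, commensurate phases at low temperature are studied in \cite{FS,DS}. The KAM theorems of \cite{L,FLS} produce quasi-periodic equilibria without ferromagnetism, but in that generality they do not decide whether these minimize.

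We use several known techniques. Minimizing measures have been confined to normally hyperbolic cylinders in the study of Arnold diffusion \cite{Be,BKZ}. Counterterms that are later shown to vanish go back to \cite{Mo,Ru}. From \cite{LSZ} we take the use of an auxiliary equation that factorizes the linearized problem into first order difference equations, and the treatment of such equations with a counterterm, which builds on \cite{He}.

\section{Preliminaries}

\subsection{Spaces of functions}\label{sec:spaces}
Let $\T=\R/2\pi\Z$. For $f=\sum\hat f_je^{ij\theta}$, real for real $\theta$, we write $\av f=\hat f_0$ and
\[
\|f\|_{\rho,s}=\sum_j|\hat f_j|\,e^{\rho|j|}(1+|j|)^s.
\]
For vectors and matrices we take the maximum over the entries. For scalar functions these are Banach algebra norms, and
\begin{equation}\label{eq:cauchy}
\|f\|_{\rho-\sigma,s}\le C_s\sigma^{-s}\|f\|_{\rho,0},\qquad 0<\sigma\le\min(1,\rho).
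\end{equation}
Let $e_1,\dots,e_4$ be the standard basis of $\C^4$. Suppose $G$ is analytic, bounded and $2\pi$-periodic in $z_1$ on
\[
\mathscr O=\{z\in\C^4:\ |\im z_1|<4,\ |z_2|,|z_3|,|z_4|<1/2\}.
\]
Expanding in powers of $v$ and using Cauchy estimates, we see that for $\rho\le2$ and $s\le7$ the map $v\mapsto G(\theta e_1+v(\theta))$ is analytic on $\{\|v\|_{\rho,s}\le1/4\}$. It is bounded there, with its first two derivatives, by $C\sup|G|$.

\subsection{Diophantine condition}
For $0<\eps\le1/2$ we set
\[
\mathscr D_\eps=\{\omega\in[0,2\pi]:\ |e^{ij\omega}-1|\ge\eps j^{-2}\text{ for all }j\ne0\}.
\]
This set is closed and contains no interval. Its complement in $[0,2\pi]$ has measure at most $C\eps$.

\subsection{Cohomology equations}
Given $\omega\in\mathscr D_\eps$, we write
\[
f_+(\theta)=f(\theta+\omega),\qquad Df=\frac{f_+-f}{\eps},\qquad H=\begin{pmatrix}0&1\\2&0\end{pmatrix}.
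\]

\begin{lemma}\label{lem:coh}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] If $\av f=0$, then $Dw=f$ has a solution with $\|w\|_{\rho,s}\le\|f\|_{\rho,s+2}$.
\item[(ii)] The operators $w\mapsto Dw-Hw$ on columns and $c\mapsto Dc+c_+H$ on rows have inverses of norm at most $C$ for every $\|\cdot\|_{\rho,s}$.
\item[(iii)] Let $\|\gamma\|_{\rho,6}\le\delta$ with $\delta$ small. The equation $D\zeta-\gamma\zeta=\lambda+f$, for a function $\zeta$ and a number $\lambda$, has a line of solutions $(\zeta_f,\lambda_f)+t(\zeta_*,\lambda_*)$, $t\in\R$, with
\[
\|\zeta_f\|_{\rho,2}+|\lambda_f|\le C\|f\|_{\rho,4},\qquad \|\zeta_*-1\|_{\rho,2}+|\lambda_*|\le C\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate in Fourier series. In (ii), after diagonalizing $H$, the multipliers have modulus $\eps^{-1}|e^{ij\omega}-(1\pm\eps\sqrt2)|\ge\sqrt2$.

For (iii) we follow \cite{He,LSZ}. Let $g=\eps^{-1}\log(1+\eps\gamma)$ and solve $D\psi=g-\av g$, so that $\|\psi\|_{\rho,4}\le C\delta$. Then $1+\eps\gamma=\tau e^{\psi_+-\psi}$ with $\tau=e^{\eps\av g}$, and $\zeta=e^\psi\chi$ transforms the equation into
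\[
\eps^{-1}(\chi_+-\tau\chi)=e^{-\psi_+}(\lambda+f).
\]
We prescribe $\av\chi=t$. The average of the equation determines $\lambda$, and $|\lambda|\le C(\delta|t|+\|f\|_{\rho,4})$ because $|1-\tau|\le C\eps\delta$. Since $|e^{ij\omega}-\tau|\ge|1-\tau|$, we have $|e^{ij\omega}-\tau|\ge\frac12|e^{ij\omega}-1|$. The other Fourier coefficients of $\chi$ are therefore estimated as in (i).
\end{proof}

\subsection{Results on twist maps and invariant manifolds}\label{sec:AM}
Let $h\in C^2(\R^2)$ satisfy $h(\phi+2\pi,\phi'+2\pi)=h(\phi,\phi')$ and $\sup\partial_{12}h<0$. The stationary sequences of the action $\sum h(\phi_n,\phi_{n+1})$ are the orbits of a twist map. A sequence is \emph{minimal} if no change of finitely many terms lowers the action. We use the following facts; see \cite{ALD,Ban,MF} for (A1)--(A4) and \cite{Ma} for (A5).

\begin{enumerate}
\item[(A1)] A minimal sequence has a rotation number $\omega$, and $|\phi_n-\phi_l-(n-l)\omega|\le2\pi$. Every $\omega\in\R$ occurs.
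\item[(A2)] The least mean action $\beta(\omega)$ of invariant probability measures with rotation number $\omega$ is a strictly convex function. It is attained exactly by the invariant measures carried by minimal sequences with rotation number $\omega$. Any sequence with $\phi_{n+N}=\phi_n+2\pi M$ has mean action at least $\beta(2\pi M/N)$.
\item[(A3)] Let $\mathscr M_\omega$ be the union of the supports of the measures attaining $\beta(\omega)$. If $\omega\notin2\pi\Q$ there is only one such measure. If $\omega=2\pi M/N$ in lowest terms, $\mathscr M_\omega$ consists of the minimal sequences with $\phi_{n+N}=\phi_n+2\pi M$, and these are strictly ordered. Any other minimal sequence with this rotation number lies strictly between two neighbors of $\mathscr M_\omega$ and is heteroclinic between them. It goes from the lower to the upper one if $\phi_N\ge\phi_0+2\pi M$, and the other way otherwise.
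\item[(A4)] The orbits on an invariant circle that is a graph over $\phi$ are minimal.
\item[(A5)] If $\beta$ is differentiable at $\omega\in2\pi\Q$, then $\mathscr M_\omega$ is a whole circle.
\end{enumerate}

We also use the persistence theorem of \cite{Fe,HPS}:
\begin{enumerate}
\item[(NH)] A compact, $5$-normally hyperbolic invariant manifold $\mathscr N_0$ of a $C^5$ diffeomorphism $f_0$ has a neighborhood $\mathscr U$ with the following property. For $f$ close to $f_0$ in $C^5$, the full $f$-orbits contained in $\mathscr U$ form a $C^5$ manifold. It depends continuously on $f$ in the $C^5$ topology and equals $\mathscr N_0$ when $f=f_0$.
\end{enumerate}

\section{The main theorem}

\subsection{Statement of the result}
We take as parameters $k\in(0,\pi/2)$ and $\eps>0$, where
\[
\mu=4\eps^2\sin^2k,\qquad\text{and we write}\qquad a=\frac{4\sin k}{\sqrt{3b}}.
\]
A sequence has \emph{wave number} $q$ if the number of sign changes in $m_0,\dots,m_n$, zeros being omitted, is $nq/\pi+O(1)$.

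\begin{theorem}\label{thm:main}
Let $\mathscr K\subset(0,\pi/2)$ be a compact interval. We assume:
\begin{itemize}
\item[(H1)] $W$ is even, continuous on $[-1,1]$ and analytic on $(-1,1)$. It satisfies $W(m)=m^4/4+O(m^6)$ and $mW'(m)\ge c_0m^4$ for some $c_0>0$.
\item[(H2)] $b=b(k,\mu)$ is a positive $C^1$ function near $\mathscr K\times\{0\}$.
\end{itemize}
Then there are $\eps_0,C>0$ and a continuous function $q$ on $\mathscr K\times(0,\eps_0)$, with $|q(k,\eps)-k|\le\eps$, such that the following hold.

\smallskip
\noindent{\rm(a) Wave number.} All the ground states of \eqref{eq:chain} have wave number $q$. If $q=2\pi M/N$ in lowest terms, they have least period $N$. If $q\notin2\pi\Q$, the minimizing measure is unique.

\smallskip
\noindent{\rm(b) Incommensurate phases.} The set $\mathscr I_\eps=\{k\in\mathscr K:q(k,\eps)\in\mathscr D_\eps\}$ is closed and nowhere dense, $q(\cdot,\eps)$ is strictly increasing on it, and
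\[
|\mathscr K\setminus\mathscr I_\eps|\le C\eps.
\]
For $k\in\mathscr I_\eps$ the ground states are exactly the sequences
\[
m_n=a\eps\,\Psi(\theta+nq),\qquad\theta\in\T,
\]
where $\Psi$ is analytic and $|\Psi(\theta)-\cos\theta|\le C\eps$ on $|\im\theta|<1$.

\smallskip
\noindent{\rm(c) Locking.} Assume in addition:
\begin{itemize}
\item[(H3)] For all values of the parameters and all $N$, the energy \eqref{eq:chain} has finitely many $N$-periodic critical points in $(-1,1)^\Z$.
\end{itemize}
Then for every $q_0\in2\pi\Q$ the sets $\{q<q_0\}$ and $\{q>q_0\}$ have disjoint closures in $\mathscr K\times(0,\eps_0)$. Hence every continuous path from one to the other meets an open set on which $q=q_0$.
\end{theorem}

We verify (H3) for the ANNNI model and the $\phi^4$ chain in Section~\ref{sec:H3}, so no genericity assumption is needed for them. In Section~\ref{sec:temp} we deduce the staircase in the temperature at fixed couplings.

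\begin{remark}
The theorem concerns the mean field functional near $T_c$, and says nothing about the Gibbs states of the spin system. We do not claim that $q$ is monotone outside $\mathscr I_\eps$, that the commensurate phases are dense, or that the rate $C\eps$ is optimal.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the proof}
We write the equilibrium equation as a map of $\C^2$ close to a rotation. An energy estimate and a compactness argument show that the ground states stay near one circle. That circle is close to a weakly hyperbolic invariant cylinder, which must then contain them. On the cylinder the map has a generating function that differs from the energy by a coboundary. This gives (a).

For (b) we construct invariant circles by a Newton method. The twist, the hyperbolicity and the Diophantine constant are all of order $\eps$, and we need estimates that are uniform in $\eps$. Minimality gives one more scalar equation, which controls how $q$ moves with $k$. Part (c) follows from (A5).

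Throughout, $\eps$ is small, the constants depend only on $\mathscr K$, $W$ and $b$, and $o(1)$ means a quantity that tends to zero with $\eps$, uniformly in $k\in\mathscr K$.

\subsection{The equilibrium equation as a map}
Put $x_n=m_n/(a\eps)$ and $y_n=-(Lx)_n/(2\eps\sin k)$. The summand of \eqref{eq:chain} is $2a^2\eps^4\sin^2k$ times
\[
\ell=y_n^2+U(x_n),\qquad U(x)=-x^2+\frac{8\,W(a\eps x)}{3(a\eps)^4}=-x^2+\frac23x^4+O(\eps^2),
\]
where the last expansion holds on bounded sets. The equilibrium equation is $(Ly)_n=\eps\sin k\;U'(x_n)$.

For any configuration we define $Z_n=(A_n,P_n)\in\C^2$ by
\[
x_n=\re A_n,\quad x_{n-1}=\re(e^{-ik}A_n),\qquad y_n=\im P_n,\quad y_{n-1}=\im(e^{-ik}P_n).
\]
A direct computation gives
\begin{equation}\label{eq:AP}
A_{n+1}=e^{ik}(A_n+2i\eps y_n),\qquad P_{n+1}=e^{ik}\Big(P_n+\frac{(Ly)_n}{\sin k}\Big).
\end{equation}
So the equilibria correspond to the orbits of
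\[
F(A,P)=e^{ik}\big(A+2i\eps\im P,\ P+\eps U'(\re A)\big).
\]
We regard $\ell=(\im P)^2+U(\re A)$ as a function on $\C^2$. The form
\begin{equation}\label{eq:alpha}
\alpha=\re(\bar P\,dA)=\frac{y_n\,dx_{n-1}-y_{n-1}\,dx_n}{\sin k}
\end{equation}
is invariant under $Z\mapsto e^{it}Z$, and it follows that
\begin{equation}\label{eq:exact}
F^*\alpha-\alpha=\eps\,d\ell.
\end{equation}

On bounded sets, $F(Z)=e^{ik}(Z+\eps X(Z)+O(\eps^3))$ with
\[
X=\Big(P-\bar P,\ -(A+\bar A)+\tfrac13(A+\bar A)^3\Big).
\]
We split $X=X_0+X_2+X_{-2}+X_{-4}$, where $X_l(e^{it}Z)=e^{i(l+1)t}X_l(Z)$. In particular $X_0=(P,-A+|A|^2A)$. For $k\in\mathscr K$ the numbers $e^{2ik}$ and $e^{4ik}$ stay away from $1$. In the variable $\tilde Z=Z+\eps\sum_{l\ne0}X_l(Z)/(1-e^{ilk})$ the map becomes
\begin{equation}\label{eq:nf}
\tilde Z\mapsto e^{ik}\big(\tilde Z+\eps X_0(\tilde Z)+O(\eps^2)\big).
\end{equation}

Near the circle $\mathscr C=\{|A|=1,\ P=0\}$ we use the coordinates $z=(\phi,I,u,p)$ given by
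\[
\tilde A=re^{i\phi},\qquad\tilde P=(p+iI/r)e^{i\phi},\qquad r=1+u.
\]
In these coordinates
\begin{equation}\label{eq:polar}
\begin{gathered}
F(z)=z+ke_1+\eps G(z),\qquad G=G_0+\eps G_1,\qquad \alpha=I\,d\phi+p\,du+\eps\alpha_1,\\
G_0=\big(I/r^2,\ 0,\ p,\ I^2/r^3-r+r^3\big).
\end{gathered}
\end{equation}
All the expressions involved are analytic in $(z,k,\eps,a)$, including at $\eps=0$. Hence $G_1$, $\alpha_1$ and their $k$-derivatives are analytic and uniformly bounded on $\mathscr O$.

\subsection{Localization of the ground states}
We recall the standard fact that no change of finitely many terms lowers the energy of a ground state. Suppose that replacing $m_1,\dots,m_l$ by some other values did. The same replacement would gain a fixed amount whenever $(m_{-1},\dots,m_{l+2})$ lies in a certain open set, which has positive measure. Cut $\Z$ into blocks of length $l+4$ with a random offset, and make the replacement in every block where it applies. This produces an invariant measure with less energy than the minimum, which is absurd.

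\begin{lemma}\label{lem:loc}
Every ground state is an orbit of $F$, and $\sup_n\operatorname{dist}(Z_n,\mathscr C)=o(1)$ uniformly over the ground states.
\end{lemma}

\begin{proof}
\emph{Step 1: a uniform bound.} We may always move $x_n$ toward $0$. By (H1), this gives
\[
-\frac{x_n(Ly)_n}{\eps\sin k}-2x_n^2+\frac{8c_0}3x_n^4\le0.
\]
We multiply by $\chi_n=e^{-\eps|n|}$ and sum. The operator $L$ is symmetric and $|\chi_{n\pm1}-\chi_n|\le C\eps\chi_n$, so
\[
\sum\chi_n\Big(2y_n^2+\frac{8c_0}3x_n^4\Big)\le\sum\chi_n\Big(2x_n^2+C|y_n|(|x_{n-1}|+|x_{n+1}|)\Big).
\]
Young's inequality gives $\sum\chi_n(y_n^2+x_n^4)\le C/\eps$. Hence $\eps\sum_{0\le n\le1/\eps}|y_n|\le C$, and $|Z_n|\le C$ for some $0\le n\le1/\eps$. By \eqref{eq:AP}, $|A_0|\le C$, and by translation $|A_n|\le C$ for all $n$.

Thus $|m_n|\le C\eps<1$, and the equilibrium equation holds. It shows that $|P_n|$ changes by at most $C\eps$ at each step, so $|P_n|\le C$ for all $n$ as well.

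\emph{Step 2: the limit.} Take $\eps\to0$ and ground states with $Z_0\to Z_*$. It suffices to prove $Z_*\in\mathscr C$. By \eqref{eq:nf}, the sequence $e^{-ikn}\tilde Z_n$ follows an Euler scheme for $X_0$. So $e^{-ikn}Z_n-Z(\eps n)\to0$ uniformly for bounded $\eps n$, where $Z(t)=(B(t),\dot B(t))$ is the orbit of $X_0$ through $Z_*$. This orbit is bounded by Step 1.

Given $\psi\in C_c^\infty(\R,\C)$, add $\re(e^{ikn}\psi(\eps n))$ to $x_n$. This adds $\im(e^{ikn}\dot\psi(\eps n))+O(\eps)$ to $y_n$. Up to $O(\eps^2)$, the function $t\mapsto\ell(e^{it}Z)$ is a trigonometric polynomial with harmonics $0,\pm2,\pm4$ and with average $\mathscr G(Z)-\frac14$, where
\[
\mathscr G(A,P)=\tfrac12|P|^2+\tfrac14(1-|A|^2)^2.
\]
We multiply the change of energy by $\eps$ and pass to the limit. The nonzero harmonics drop out by summation by parts. We find that $B$ minimizes the Ginzburg--Landau energy $\int\mathscr G(B,\dot B)\,dt$ under smooth, and hence under Lipschitz, variations of compact support.

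Comparing $B$ with a function equal to $1$ on a long interval shows that its total energy is finite. So $|B(t)|\to1$ as $t\to\pm\infty$. Now compare $B$ on $[-R,R]$ with a path that moves radially to the unit circle in unit time, turns at constant speed by an angle at most $\pi$, and moves radially to $B(R)$ in unit time. The energy of this path tends to $0$ as $R\to\infty$. Hence $\mathscr G(B,\dot B)\equiv0$, which means $Z_*\in\mathscr C$.
\end{proof}

\subsection{Reduction to a twist map. Proof of (a)}\label{sec:twist}

\subsubsection{The invariant cylinder}
For small $I$, let $r_0(I)$ be the solution of $r^4-r^6=I^2$ near $1$, and let $\Omega(I)=I/r_0(I)^2$. Fix a small $\eta>0$, so that in particular $|\Omega'-1|\le1/4$ on $[-3\eta,3\eta]$. Take a smooth $1$-periodic function $\varsigma$ with $|\varsigma|\le3\eta$ and $\varsigma(I)=I$ for $|I|\le2\eta$. Replacing $I$ by $\varsigma(I)$ in the argument of $G$ gives a map $\hat F$ and a field $\hat G_0$, in which we regard $I$ as an angle.

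The flow $\Phi^t$ of $\hat G_0$ preserves the torus $\mathscr N_0=\{r=r_0(\varsigma(I)),\ p=0\}$. Along each orbit on $\mathscr N_0$ the matrix $\hat G_0'$ is constant. It is nilpotent on the tangent plane, and its other two eigenvalues are close to $\pm\sqrt2$. Therefore, for a large fixed $t_0$, the torus $\mathscr N_0$ is $5$-normally hyperbolic for all the maps $\Phi^{t_0}+te_1$, $t\in\T$.

With $n_0=\lfloor t_0/\eps\rfloor$, the usual estimate for Euler schemes gives
\[
\hat F^{n_0}=\Phi^{t_0}+n_0ke_1+O(\eps)\qquad\text{in }C^5
\]
near $\mathscr N_0$. We apply (NH), using the compactness of $\T$. There is a neighborhood $\mathscr U$ of $\mathscr N_0$, independent of $k$ and $\eps$, in which the full orbits of $\hat F^{n_0}$ form a graph $\mathscr N$ over $(\phi,I)$. This graph is $o(1)$-close to $\mathscr N_0$ in $C^5$ and depends continuously on $(k,\eps)$. The set $\hat F(\mathscr N)$ lies in $\mathscr U$ and is invariant under $\hat F^{n_0}$, so $\hat F(\mathscr N)=\mathscr N$.

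In particular, every full orbit of $F$ that stays in a small fixed neighborhood of $\mathscr C$ lies on $\mathscr N$. By Lemma~\ref{lem:loc} this includes the ground states.

\subsubsection{The generating function}
On $\mathscr N\cap\{|I|\le2\eta\}$ the map $F$ has the form
\begin{equation}\label{eq:cyl}
\phi'=\phi+k+\eps\big(\Omega(I)+o(1)\big),\qquad I'=I+O(\eps^2),
\end{equation}
where the $o(1)$ holds in $C^1$. Thus $\partial\phi'/\partial I>0$, and the band
\[
\mathscr B=\{(\phi,\phi'):|\phi'-\phi-k|\le\eta\eps\}
\]
parameterizes a part of $\mathscr N\cap\{|I|\le3\eta/2\}$.

On the cylinder, $d\alpha=(1+o(1))\,dI\wedge d\phi$. With $S=\int_0^I\alpha(\partial_I)\,dI$ we can then write $\alpha=Y\,d\phi+dS$, where $\partial Y/\partial I>0$. We consider
\begin{equation}\label{eq:h}
h=\eps\ell+S-S\circ F
\end{equation}
as a $C^4$ function on $\mathscr B$. By \eqref{eq:exact}, $dh=(Y\circ F)\,d\phi'-Y\,d\phi$. Hence $\partial_{12}h<0$, and the stationary sequences in $\mathscr B$ are exactly the orbits of $F$ there.

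Extend $\partial_{12}h$ to a negative periodic $C^2$ function equal to $-1$ outside a larger band. Integrate it by d'Alembert's formula, with the Cauchy data of $h$ on the line $\phi'=\phi+k$. This extends $h$ to a function as in Section~\ref{sec:AM}. If we use a fixed linear extension operator for $\log(-\partial_{12}h)$ in the variables $(\phi,(\phi'-\phi-k)/\eps)$, the result depends continuously on $(k,\eps)$. It grows quadratically in $\phi'-\phi$, locally uniformly in $(k,\eps)$.

\begin{lemma}\label{lem:band}
A minimal sequence of $h$ with rotation number $\omega$, $|\omega-k|\le\eta\eps/8$, stays in $\mathscr B$.
\end{lemma}

\begin{proof}
Let $\xi_n=(\phi_{n+1}-\phi_n-k)/\eps$, and suppose that $|\xi_n|\le\eta/2$ for some $n$. By \eqref{eq:cyl}, $I$ changes by $O(\sqrt\eps)$ in $\eps^{-3/2}$ steps. So $\xi_l=\xi_n+o(1)$ for $|l-n|\le\eps^{-3/2}$. By (A1), the average of these $\xi_l$ is $(\omega-k)/\eps+O(\sqrt\eps)$. Hence $|\xi_n|\le\eta/4$ and $|\xi_{n\pm1}|\le\eta/2$, and we conclude by induction.

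Suppose instead that $|\xi_n|>\eta/2$ for all $n$. For fixed $\phi_n$, stationarity makes $\xi_n$ an increasing function of $\xi_{n-1}$, with values $\pm\eta/2+o(1)$ at $\pm\eta/2$. So all the $\xi_n$ have the same sign. Then $|\omega-k|\ge\eta\eps/2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:AM}
The function $\beta$ has a unique minimum point $q$, and $q=k+o(\eps)$. The minimizing measures of \eqref{eq:chain} are the measures attaining $\beta(q)$. In particular, the set of ground states is $\mathscr M_q$.
\end{prop}

\begin{proof}
Let $\ell_*$ be the least mean value of $\ell$ for the chain. By Lemma~\ref{lem:loc}, a minimizing measure is an invariant measure of the twist map with rotation number $\omega_*=k+o(\eps)$. By \eqref{eq:h} its mean action is $\eps\ell_*$. By Lemma~\ref{lem:band}, for $|\omega-k|\le\eta\eps/8$ the measures attaining $\beta(\omega)$ are invariant measures for the chain. Therefore
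\[
\beta(\omega_*)\le\eps\ell_*\le\beta(\omega)\qquad\text{for }|\omega-k|\le\eta\eps/8.
\]
So $\omega_*$ is a local minimum of the strictly convex function $\beta$, and $\beta(\omega_*)=\eps\ell_*$. All the claims follow.
\end{proof}

We can now prove (a). For a ground state, $x_n=|A_n|\cos\vartheta_n$ with $\vartheta_n=\phi_n+O(\eps)$. The increments of $\vartheta_n$ lie in $(0,\pi)$, and $\vartheta_n=nq+O(1)$ by (A1). So the wave number is $q$. The statements on periodicity and uniqueness are (A3); no smaller period is possible, since any period $N'$ satisfies $N'q\in2\pi\Z$.

Finally, $q$ is the integral of $\arg(A_1/A_0)$ against any minimizing measure. Near the ground states this integrand is jointly continuous in the configuration and the parameters. Weak limits of minimizing measures are minimizing for the limit parameters. Hence $q$ is continuous.

\subsection{The KAM theorem}
We look for invariant circles $K(\theta)=\theta e_1+v(\theta)$. Given $\omega\in\mathscr D_\eps$, we put $\nu=(k-\omega)/\eps$ and
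\[
\mathscr E[v,\lambda]=Dv-G\circ K-\nu e_1-\lambda e_2.
\]
The number $\lambda$ is a counterterm. By \eqref{eq:polar}, $\mathscr E[v,0]=0$ means $F\circ K=K_+$.

\begin{prop}\label{prop:KAM}
There are $\delta_0,C>0$ with the following property. Let $\eps\le\delta_0$, $k\in\mathscr K$, $\omega\in\mathscr D_\eps$ and $1\le\rho\le2$. Suppose that
\[
\|v^0\|_{\rho,7}\le\delta_0,\qquad E_0:=\|\mathscr E[v^0,0]\|_{\rho,4}\le\delta_0.
\]
Then $\mathscr E[v,0]=0$ has a solution with $\|v-v^0\|_{\rho/2,7}\le CE_0$.
\end{prop}

\subsubsection{Solving the linearized equations}
Let $\rho\le2$, $\|v\|_{\rho,7}\le\delta$ and $\eps\le\delta$, where $\delta$ is a small constant. Write $E=\mathscr E[v,\lambda]$. Differentiating in $\theta$ gives $DK'-G'(K)K'=E'$. We seek a correction
\[
\hat v=w_1K'+(0,w_2,w_h),
\]
where $w_1,w_2$ are scalar and $w_h$ has two components. Let $w=(w_1,w_2,w_h)$ and let $\Pi$ be the matrix with columns $K'_+,e_2,e_3,e_4$. Then
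\[
D\hat v-G'(K)\hat v=\Pi\,Dw-G'(K)(0,w_2,w_h)+w_1E'.
\]
We drop the quadratic term $w_1E'$ from the Newton equation $D\hat v-G'(K)\hat v-\hat\lambda e_2=-E$ and multiply by $\Pi^{-1}$. With $f=-\Pi^{-1}E$ we obtain
\begin{align}
Dw_1&=n_{12}w_2+n_{1h}w_h+f_1,\label{eq:l1}\\
Dw_2&=n_{22}w_2+n_{2h}w_h+f_2+\hat\lambda,\label{eq:l2}\\
Dw_h&=n_{h2}w_2+n_{hh}w_h+f_h,\label{eq:l3}
\end{align}
where the coefficients are blocks of $\Pi^{-1}G'(K)$. Since
\[
G_0'(0)=\begin{pmatrix}0&1\\0&0\end{pmatrix}\oplus H,
\]
we have $n_{12}=1+O(\delta)$ and $n_{hh}=H+O(\delta)$, and the other coefficients are $O(\delta)$, all in $\|\cdot\|_{\rho,6}$.

To make the system triangular we solve an auxiliary equation for a row $c$:
\begin{equation}\label{eq:fact}
Dc+c_+n_{hh}+n_{2h}=\gamma c,\qquad\text{where }\gamma=n_{22}+c_+n_{h2}.
\end{equation}
By Lemma~\ref{lem:coh}(ii) and the contraction principle, it has a solution with $\|c\|_{\rho,6}+\|\gamma\|_{\rho,6}\le C\delta$. In terms of $\zeta=w_2+cw_h$, equations \eqref{eq:l2} and \eqref{eq:l3} become
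\begin{align}
D\zeta-\gamma\zeta&=\hat\lambda+f_2+c_+f_h,\label{eq:l4}\\
Dw_h-(n_{hh}-n_{h2}c)w_h&=n_{h2}\zeta+f_h.\label{eq:l5}
\end{align}

We solve \eqref{eq:l4} by Lemma~\ref{lem:coh}(iii), which leaves a free parameter $t$. We solve \eqref{eq:l5} by Lemma~\ref{lem:coh}(ii) and a Neumann series. The right side of \eqref{eq:l1} is then affine in $t$ and equals $t(1+O(\delta))+O(\|E\|_{\rho,4})$ in $\|\cdot\|_{\rho,2}$. We choose $t$ so that it has zero average, and apply Lemma~\ref{lem:coh}(i).

The new error consists of $w_1E'$ and the Taylor remainder of $G$. By Section~\ref{sec:spaces}, if $\|E\|_{\rho,4}$ is small we get
\begin{equation}\label{eq:step}
\|\hat v\|_{\rho,0}+|\hat\lambda|\le C\|E\|_{\rho,4},\qquad
\|\mathscr E[v+\hat v,\lambda+\hat\lambda]\|_{\rho,0}\le C\|E\|_{\rho,4}^2.
\end{equation}

\subsubsection{Convergence and elimination of the counterterm}
We iterate from $(v^0,0)$ with $\rho_n=\rho(1+2^{-n})/2$. Let $E_n$ be the norm $\|\cdot\|_{\rho_n,4}$ of the $n$-th error. By \eqref{eq:cauchy} and \eqref{eq:step},
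\[
E_{n+1}\le C2^{4n}E_n^2,\qquad\|v^{n+1}-v^n\|_{\rho_{n+1},7}+|\lambda^{n+1}-\lambda^n|\le C2^{7n}E_n.
\]
If $\delta_0$ is small enough, induction gives $E_n\le2^{-8n}E_0$ and $\|v^n\|_{\rho_n,7}\le\delta$. The limit satisfies $\mathscr E[v,\lambda]=0$ and $\|v-v^0\|_{\rho/2,7}+|\lambda|\le CE_0$.

It remains to show that $\lambda=0$. Define
\begin{equation}\label{eq:J}
\mathscr J(v)=\frac1{2\pi}\oint_K\alpha=\av{v_2}+\av{v_2v_1'+v_4v_3'}+\eps\av{\alpha_1(K)K'}.
\end{equation}
We have $F\circ K=K_+-\eps\lambda e_2$, so \eqref{eq:exact} gives $\mathscr J(v-\eps\lambda e_2)=\mathscr J(v)$. But $\frac d{dt}\mathscr J(v+te_2)=1+O(\eps)$. Hence $\lambda=0$, and Proposition~\ref{prop:KAM} is proved.

\subsection{The incommensurate phases. Proof of (b)}

\begin{lemma}\label{lem:circle}
There is $\delta_1>0$ with the following property. Let $k\in\mathscr I_\eps$, and let $v$ be an analytic solution of $\mathscr E[v,0]=0$ with $\omega=q(k,\eps)$ and $\|v\|_{C^1}\le\delta_1$. Then the ground states are exactly the orbits on $K(\T)$, and $\mathscr J(v)=0$.
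\end{lemma}

\begin{proof}
By Section~\ref{sec:twist}, $K(\T)$ lies on $\mathscr N$, inside the band, and it is a graph over $\phi$. By (A2)--(A4) it equals $\mathscr M_q$, and Proposition~\ref{prop:AM} gives the first claim.

Let $\Psi(\theta)$ and $y(\theta)$ be the values of $\re A$ and $\im P$ at $K(\theta)$. For any $\omega'\in\R$, the sequences $x_n=\Psi(\theta+n\omega')$ with $\theta$ uniformly distributed define an invariant measure. Its mean energy is least at $\omega'=q$. Differentiating there,
\begin{equation}\label{eq:stress}
\big\langle y(\theta)\,\big(\Psi'(\theta+q)-\Psi'(\theta-q)\big)\big\rangle=0.
\end{equation}
By \eqref{eq:alpha}, the left side is $-\mathscr J(v)\sin k$.
\end{proof}

Let $k\in\mathscr I_\eps$ and take $\omega=q$. By Proposition~\ref{prop:AM}, $\nu=o(1)$. The constant $v^0=-\nu e_2$ has error $O(\nu^2+\eps)$, so Proposition~\ref{prop:KAM} with $\rho=2$ gives a solution with $\|v+\nu e_2\|_{1,7}\le C(\nu^2+\eps)$. By Lemma~\ref{lem:circle} and \eqref{eq:J}, $0=\mathscr J(v)=-\nu+O(\nu^2+\eps)$. Therefore
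\begin{equation}\label{eq:small}
|\nu|+\|v\|_{1,7}\le C\eps.
\end{equation}
Since $\Psi=(1+v_3)\cos(\theta+v_1)+O(\eps)$, this gives the description of the ground states in (b).

The next lemma prevents $q$ from crossing $\mathscr D_\eps$ on a small set of parameters.

\begin{lemma}\label{lem:lip}
Let $k,\tilde k\in\mathscr I_\eps$ have wave numbers $q,\tilde q$, and let $\Delta=|\tilde k-k|+|\tilde q-q|$. Then
\[
|(\tilde q-q)-(\tilde k-k)|\le C\eps\Delta.
\]
\end{lemma}

\begin{proof}
Let $t=\nu-\tilde\nu$, where $\tilde\nu=(\tilde k-\tilde q)/\eps$. We have to show that $|t|\le C\Delta$. We know that $\eps|t|\le\Delta$, and $|t|\le C\eps$ by \eqref{eq:small}. So we may assume $\Delta<\eps$.

Let $v$ be the solution found above for $(k,q)$. We use $v+te_2$ as an approximate solution for $(\tilde k,\tilde q)$ and estimate the error in $\|\cdot\|_{1,4}$. The term $Dv$ changes by at most $\eps^{-1}|\tilde q-q|\,\|v\|_{1,5}\le C\Delta$. The term $G\circ K$ changes by $te_1+O(\eps|t|+\eps|\tilde k-k|)$, and $te_1$ cancels with the change of $\nu e_1$. So the error is $O(\Delta)$.

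Proposition~\ref{prop:KAM} with $\rho=1$ gives a solution $\tilde v=v+te_2+O(\Delta)$ for $(\tilde k,\tilde q)$. By Lemma~\ref{lem:circle}, $\mathscr J$ vanishes on both solutions. On the ball $\|v\|_{C^1}\le C\eps$, the last two terms of \eqref{eq:J} have Lipschitz constant $O(\eps)$ in $(v,k)$. Subtracting, we get $t=O(\Delta)$.
\end{proof}

By Lemma~\ref{lem:lip}, $q$ is strictly increasing on $\mathscr I_\eps$ and has Lipschitz constant $1+C\eps$ there. Since $q$ is continuous and $|q-k|\le\eps$, the set $q(\mathscr I_\eps)$ contains every point of $\mathscr D_\eps\cap\mathscr K$ at distance at least $\eps$ from the ends of $\mathscr K$. Hence
\[
(1+C\eps)\,|\mathscr I_\eps|\ge|q(\mathscr I_\eps)|\ge|\mathscr K|-C\eps.
\]
The set $\mathscr I_\eps$ is closed. It contains no interval, because $q$ would map such an interval onto an interval in $\mathscr D_\eps$. This proves (b).

\subsection{The commensurate phases. Proof of (c)}
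Fix parameters at which $q=2\pi M/N$ in lowest terms. By (H3) and Proposition~\ref{prop:AM}, $\mathscr M_q$ is finite modulo $2\pi$.

\begin{lemma}\label{lem:side}
If these parameters are a limit of parameters with wave numbers $q_j>q$, then the right derivative of $\beta$ at $q$ is zero. If they are a limit of parameters with $q_j<q$, then the left derivative is zero.
\end{lemma}

\begin{proof}
We treat the first case; the second is symmetric. We have $h_j\to h$ locally uniformly, $q_j\to q$, and $\beta_j(q_j)\to\beta(q)$ because the least mean energy of the chain is continuous.

We use effective potentials, as in \cite{CG}. The functions
\[
\bar h_j(\phi,\phi')=\min_{l\in\Z}h_j(\phi,\phi'+2\pi l)-\beta_j(q_j)
\]
are uniformly bounded and equicontinuous on $\T^2$. By (A2), their sums along closed paths are nonnegative. Let $V_j(\phi)$ be the infimum of the sums of $\bar h_j$ along paths of positive length that end at $\phi$. Closing a path with one more step shows that $V_j\ge-\max\bar h_j$. So the $V_j$ are uniformly bounded and equicontinuous, and
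\[
g_j(\phi,\phi')=h_j(\phi,\phi')-\beta_j(q_j)+V_j(\phi)-V_j(\phi')\ge0.
\]
The function $g_j$ has zero mean for the minimizing measures, so it vanishes along the ground states. Passing to a subsequence, $V_j\to V$ and $g_j\to g=h-\beta(q)+V(\phi)-V(\phi')$.

Let $\phi^-<\phi^+$ be neighbors in $\mathscr M_q$ and pick $t\in(\phi_0^-,\phi_0^+)$. Take a ground state $\phi^j$ for the $j$-th parameters. Since $q_j>q$, we have $\phi^j_{lN}-2\pi lM\to\pm\infty$ as $l\to\pm\infty$. After a translation we may assume
\[
\phi^j_0\le t\le\phi^j_N-2\pi M.
\]
By (A1), a subsequence converges pointwise to a minimal sequence $\phi$ of $h$ with rotation number $q$. The limit satisfies the same inequalities, and $g$ vanishes along it. It is not in $\mathscr M_q$, since that would force $\phi_0=t$. By (A3), it is heteroclinic from $\phi^-$ to $\phi^+$.

A finite number $l_0$ of such heteroclinics leads from an element of $\mathscr M_q$ to its translate by $2\pi$. Follow each of them for $-RN\le n<RN$, where $R$ is a large integer, and concatenate the pieces after translating them by multiples of $2\pi$. Repeating the result gives a periodic sequence with period $n_R=2RNl_0$ and rotation number $q+2\pi/n_R$. Over one period, $g$ vanishes except at the $l_0$ junctions, where it tends to zero as $R\to\infty$. By (A2),
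\[
0\le n_R\big(\beta(q+2\pi/n_R)-\beta(q)\big)\longrightarrow0.\qedhere
\]
\end{proof}

Suppose that a point lies in the closures of both $\{q<q_0\}$ and $\{q>q_0\}$. Then $q=q_0$ there, and by Lemma~\ref{lem:side} the function $\beta$ is differentiable at $q_0$. By (A5), this contradicts the finiteness of $\mathscr M_{q_0}$. So the two closures are disjoint. A path joining them is connected, so it meets the complement of their union, which is an open set on which $q=q_0$. This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences of Theorem \ref{thm:main}}

\subsection{Verification of the hypotheses}\label{sec:H3}
Hypotheses (H1) and (H2) are clear for the $\phi^4$ chain. They also hold for \eqref{eq:dict} with $d,J_0,J_1$ fixed, since $mW'(m)=3m(\artanh m-m)\ge m^4$.

For (H3) we use the theorem of Ax \cite{Ax}: if $l\ge1$ and $f_1,\dots,f_l\in\C[[t]]$ are linearly independent over $\Q$ modulo constants, then the field $\C(f_1,\dots,f_l,e^{f_1},\dots,e^{f_l})$ has transcendence degree at least $l+1$ over $\C$.

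\begin{lemma}
Both models satisfy {\rm(H3)}.
\end{lemma}

\begin{proof}
For the $\phi^4$ chain, the $N$-periodic critical points solve $m_n^3=(Jm)_n$ for some $N\times N$ matrix $J$. The complex solutions form a bounded algebraic subset of $\C^N$, which is therefore finite.

For the ANNNI model, they solve $m_n=\tanh\,(Jm)_n$ for some matrix $J$. The solutions form a compact real analytic subset of $\R^N$. If it is infinite, it contains a nonconstant analytic arc $m(t)$. Let $f_n=2(Jm)_n=2\artanh m_n$. After renumbering, let $f_1,\dots,f_l$ be a maximal subfamily that is independent over $\Q$ modulo constants; here $l\ge1$.

Every $e^{f_n}$ is algebraic over $\C(e^{f_1},\dots,e^{f_l})$. Hence so is every $m_n=(e^{f_n}-1)/(e^{f_n}+1)$, and so is every $f_n=2(Jm)_n$. The field in Ax's theorem thus has transcendence degree at most $l$, a contradiction.
\end{proof}

\begin{remark}
For the $\phi^4$ chain the constraint $|m_n|\le1$ is immaterial. Step 1 of Lemma~\ref{lem:loc} gives the same bound when $[-1,1]$ is replaced by any larger symmetric interval.
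\end{remark}

\subsection{The staircase in the temperature}\label{sec:temp}

\begin{theorem}\label{thm:annni}
Fix $d\ge2$ and $J_0,J_1>0$. All the conclusions of Theorem~\ref{thm:main} hold for the ground states of \eqref{eq:free}, with $\cos k=1/(4\kappa)$ and $T=T_c-4J_2\eps^2\sin^2k$. Moreover, for almost every $\kappa>1/4$:
\begin{enumerate}
\item[(i)] The temperatures at which the ground states form one incommensurate family with an analytic hull function have density one to the left of $T_c$.
\item[(ii)] Every interval $(T_c-\delta,T_c)$ contains infinitely many open intervals on which the ground states are periodic, with wave numbers that are constant on each interval and pairwise different.
\end{enumerate}
The same holds for the $\phi^4$ chain, for almost every $k$, as $\mu\downarrow0$.
\end{theorem}

\begin{proof}
The first assertion follows from Sections~\ref{sec:chain} and~\ref{sec:H3}. It suffices to prove (i) and (ii) for almost every $k$ in a compact interval $\mathscr K$.

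(i) Let $p_n(k)$ be the proportion of the values $\eps^2\in(0,4^{-n})$ for which $k\notin\mathscr I_\eps$. By (b) and Fubini's theorem, $\int_{\mathscr K}p_n\le C2^{-n}$. So $p_n(k)\to0$ for almost every $k$, which is the claim.

(ii) Almost every $k$ lies in $\mathscr D_{\eps_1}$ for some $\eps_1>0$. Fix such a $k$. The numbers $\sigma_j=\cos jk-\cos k$ then satisfy $|\sigma_j|\ge c_k(1+|j|)^{-4}$ for $j\ne\pm1$, with $c_k>0$.

We claim that $q(k,\eps)\ne k$ for all small $\eps$. Suppose that $q=k$ along a sequence $\eps\to0$. Then $k\in\mathscr I_\eps$, and we have a hull function $\Psi=\cos\theta+O(\eps)$. The function $f=U'\circ\Psi$ equals $\frac23\cos3\theta+O(\eps)$ on $|\im\theta|<1$. In Fourier series, the equilibrium equation and \eqref{eq:stress} read
\[
2\sigma_j^2\,\hat\Psi_j=-\eps^2\sin^2k\;\hat f_j,\qquad\sum_jj\sin(jk)\,\sigma_j\,|\hat\Psi_j|^2=0.
\]
Since $\sigma_{\pm1}=0$, it follows that
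\[
\sum_{j\ne\pm1}j\sin(jk)\,\sigma_j^{-3}\,|\hat f_j|^2=0.
\]
As $\eps\to0$ this sum tends to $\frac23\sigma_3^{-3}\sin3k\ne0$, a contradiction. This proves the claim.

Thus $q(k,\eps)$ is continuous, different from $k$, and tends to $k$ as $\eps\to0$. In every interval $0<\eps<\delta$ it therefore crosses infinitely many points of $2\pi\Q$. By (c), each of these values is taken on an open interval of temperatures, and by (a) the ground states are periodic there.
\end{proof}

\end{document}
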